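\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hsex}{h_{\mathrm{sex}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\env}{env}

\begin{document}

\title{Orders of accumulation of entropy of $C^r$ maps and diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Boyle and Downarowicz computed the symbolic extension entropy of a
  dynamical system by a transfinite sequence of upper semi-continuous
  functions. The length of this sequence is the order of accumulation of
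  entropy. McGoff realized every countable ordinal as the order of a
  continuous map of a given compact manifold, while by a theorem of Buzzi
  the order of a $C^\infty$ map is $0$. We solve the realization problem in
  all the smoothness classes in between. For every finite $r$, every
  countable ordinal is the order of a $C^r$ map of any given compact
  manifold of positive dimension. In dimension at least $2$ the map can be
  taken to be a diffeomorphism.
\end{abstract}

\section{Introduction}

A \emph{symbolic extension} of a continuous surjection $f$ of a compact
metric space is a subshift on a finite alphabet that has $f$ as a factor.
The \emph{symbolic extension entropy} $\hsex(\nu)$ of an invariant measure
$\nu$ is the infimum, over all such extensions, of the largest entropy of a
lift of $\nu$.

Boyle and Downarowicz \cite{BD} proved that the difference between $\hsex$
and the entropy function $h$ is the eventual value of an increasing
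transfinite sequence $(u_\beta)$ of upper semi-continuous functions, whose
definition is given in Section~\ref{ss:order}. The countable ordinal
$\alpha_0(f)$ at which the sequence becomes constant is the \emph{order of
accumulation of entropy}. It is an invariant of topological conjugacy
\cite{D}, and it counts the layers in which entropy is hidden at arbitrarily
small scales.

Which ordinals occur? The finite ones were realized in \cite{BD}. Burguet and
McGoff \cite{BM} realized every countable ordinal by a homeomorphism of the
Cantor set. McGoff \cite{McG} then did so by a continuous surjection of any
compact manifold, and by a homeomorphism if the dimension is at least~$2$.
He also pointed out that $\alpha_0(f)=0$ for every $C^\infty$ map, as a
consequence of the work of Buzzi \cite{Buz}.

This left open the case of $C^r$ maps with $1\le r<\infty$. Finite smoothness
does restrict the functions $u_\beta$: for $r>1$ they are bounded by
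$1/(r-1)$ times the sum of the positive Lyapunov exponents. Following the
low-dimensional results of Downarowicz and Maass \cite{DM}, Burguet
\cite{B12}, and Burguet and Liao \cite{BL}, this was recently proved in all
dimensions by Luo and Yang \cite{LY}. In the other direction, the smooth
examples of Downarowicz and Newhouse \cite{DN} and of Burguet \cite{B10} have
infinite order, but, as noted in \cite{BM}, those constructions do not
determine which ordinals appear. We know of no earlier $C^1$ example whose
order was shown to exceed $\omega$.

We prove that finite smoothness puts no restriction on the order. For every
compact manifold $M$ of dimension $d\ge1$, every finite $r$ and every
countable ordinal $\alpha$, there is a $C^r$ surjection $f:M\to M$ with
$\alpha_0(f)=\alpha$, and $f$ is a diffeomorphism if $d\ge2$
(Theorem~\ref{t:main}). We also compute $\hsex-h$ for these maps at every
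invariant measure.

McGoff's maps are obtained by repeatedly blowing up periodic orbits. We use
instead small oscillations near a homoclinic tangency, a source of entropy
that goes back to Misiurewicz \cite{Mis} and was exploited in
\cite{Buz,DN,B10}. The difficulty is to control all the invariant measures
that the oscillations create, since unwanted entropy can make $(u_\beta)$
stabilize too early or too late. Our oscillations are indexed by the nodes of
a well-founded tree, and a recurrent orbit that meets one of them is forced
to shadow the measure attached to the parent node. For diffeomorphisms this
is achieved by keeping all relevant distances and expansion factors close to
powers of one integer, so that every other orbit falls into a gap and never
returns.

\section{Preliminaries}

Let $X$ be a compact metric space and $f:X\to X$ a continuous surjection of
finite topological entropy. Entropy is computed with logarithms to base $2$.
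We write $\M$ for the cone of finite non-negative invariant Borel measures,
with the weak* topology, and $\nu(\zeta)$ for $\int\zeta\,d\nu$. Functions
of invariant probability measures are extended to $\M$ by positive
homogeneity. For a signed measure $\nu$, let $\|\nu\|$ be the supremum of
$\nu(\zeta)$ over the $1$-Lipschitz functions with $|\zeta|\le1$. This norm
induces the weak* topology on sets bounded in total variation.

We abbreviate upper semi-continuous to USC, and $\env(\psi)$ denotes the
least USC function above $\psi$. A point is \emph{recurrent} if it belongs to
its own $\omega$-limit set. Recurrent points have full measure for every
$\nu\in\M$.

\subsection{The order of accumulation}
\label{ss:order}

For an ergodic probability measure $\nu$, let $N_\nu(n,\eps,a)$ be the least
number of Bowen $(n,\eps)$-balls whose union has measure greater than $a$.
Katok's formula \cite{K} states that for every $0<a<1$,
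\begin{equation}
  \label{e:Katok}
  h(\nu)=\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log N_\nu(n,\eps,a),
\end{equation}
and that the same holds with $\limsup$. Put
$h_k(\nu)=\limsup_n\frac1n\log N_\nu(n,1/k,1/2)$, and extend $h_k$ to $\M$
by integrating over the ergodic decomposition. The sequence $(h_k)$ is an
entropy structure in the sense of Downarowicz \cite{D} (for non-invertible
maps this is due to Burguet, see \cite[Section~2]{McG}). It can therefore be
used to define the transfinite sequence. The functions $\tau_k=h-h_k$
decrease to $0$, and one sets
\begin{align*}
  u_0&=0,\\
  u_{\beta+1}&=\lim_{k\to\infty}\env(u_\beta+\tau_k),\\
  u_\beta&=\env\Big(\sup_{\gamma<\beta}u_\gamma\Big)
  \quad\text{if $\beta$ is a limit ordinal.}
\end{align*}
Then $\alpha_0(f)$ is the least $\alpha$ with $u_\alpha=u_{\alpha+1}$, and
$\hsex=h+u_{\alpha_0(f)}$ by \cite{BD}.

A diagonal argument gives
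\begin{equation}
  \label{e:sequences}
  u_{\beta+1}(\nu)=\sup\Big\{\limsup_i\,(u_\beta+\tau_{k_i})(\nu_i):
  \nu_i\to\nu,\ k_i\to\infty\Big\}.
\end{equation}
Each $u_\beta$ is superadditive on $\M$, because $\tau_k$ is additive and
superadditivity is preserved by envelopes and monotone limits.

\subsection{Sequences of smooth maps}

Fix $l\ge1$, and call a $C^l$ map defined on $[0,1]^d$ a \emph{unit map} if
its derivatives of orders $1,\dots,l$ are bounded by $1$. The
reparametrization lemma of Yomdin and Gromov \cite{Y,G} says the following.
If $g:[0,1]^d\to\R^d$ is $C^l$ with $\|D^lg\|_\infty\le L$, where $L\ge1$,
then the preimage under $g$ of a ball of radius $1$ is covered by the images
of at most $C(l,d)L^{d/l}$ unit maps $\rho:[0,1]^d\to[0,1]^d$ for which
$g\circ\rho$ is a unit map. We need its consequence from \cite{Buz} in a form
that is uniform over sequences of maps.

\begin{lemma}
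  \label{l:Yomdin}
  Let $\mathcal G$ be a family of $C^\infty$ maps $\R^d\to\R^d$ whose
  derivatives of each positive order are uniformly bounded. For every
  $\eta>0$ there is $\eps>0$, and then for every $\delta>0$ there is $C$,
  with the following property. Let $G^i=G_i\circ\dots\circ G_1$, where
  $G_1,G_2,\ldots\in\mathcal G$. If $\diam G^i(A)\le\eps$ for $0\le i<n$,
  then $A$ is the union of at most $C2^{\eta n}$ sets $A'$ such that
  $\diam G^i(A')<\delta$ for $0\le i<n$.
\end{lemma}
\begin{proof}
  Let $L\ge2$ bound the first derivatives, fix $l$ with
  $L^{d/l}<2^{\eta/2}$, and let $b$ be a positive integer. Conjugate all
  maps by $x\mapsto x/\eps$. If $\eps$ is small enough, every composition
  $H$ of $b$ of the new maps has derivatives of orders $1,\dots,l$ bounded
  by $L^b$. Hence $\|D^l(H\circ\rho)\|_\infty\le C_lL^b$ for every unit map
  $\rho$.

  The rescaled set $A$ lies in a unit cube. By the reparametrization lemma
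  and induction on $j<n/b$, it is covered by the images of at most
  $(C'L^{bd/l})^j$ maps $\rho$ such that $G^{ib}\circ\rho$ is $1$-Lipschitz
  for $i\le j$ and is a unit map for $i=j$. Here $C'$ depends only on $l$
  and $d$, so we may choose $b$ with $C'\le2^{\eta b/2}$. For the last $j$
  we have at most $2^{\eta n}$ maps, and every $G^i\circ\rho$ with $i<n$ is
  $L^b$-Lipschitz. It remains to divide $[0,1]^d$ into small cubes, whose
  number does not depend on $n$.
\end{proof}

\section{Weighted trees of prescribed order}

We first build a countable model for the sequence $(u_\beta)$.

\begin{definition}
  A \emph{weighted tree} is a countable rooted tree $T$ with no infinite
  branch, in which every node that is not a leaf has infinitely many
  children, together with a function $R:T\to[0,\infty)$ that vanishes at the
  leaves and satisfies $R(s)\le R(s^-)$. Here $s^-$ is the parent of $s$.
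  The \emph{weight} of $s$ is $e(s)=R(s^-)-R(s)$, the root having weight
  $0$. The \emph{height} of $T$ is the value of $R$ at the root.

  A basic neighborhood of $s$ consists of $s$ and the subtrees at all but
  finitely many of its children. This makes $T$ a compact metrizable space
  in which the leaves are isolated and dense. For a USC function
  $\psi\ge0$ on $T$ put
  \[
    \Gamma\psi(s)=\max\Big\{\psi(s),\
    \limsup_{s'\to s,\ s'\ne s}(\psi+e)(s')\Big\}
    =\inf_{F\subseteq T\text{ finite}}\env(\psi+e1_{T\setminus F})(s).
  \]
  Let $\psi_0=0$, $\psi_{\beta+1}=\Gamma\psi_\beta$, and
  $\psi_\beta=\env(\sup_{\gamma<\beta}\psi_\gamma)$ for limit $\beta$. We say
  that $T$ has \emph{order} $\alpha$ if $\alpha$ is the least ordinal with
  $\psi_\alpha=R$. We call $T$ \emph{normalized} if $e\le1$, and if $R\ge1$
  and $\psi_1=1$ at every node that is not a leaf.
\end{definition}

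\begin{remark}
  If $s'$ is a proper descendant of $s$ then $R(s')+e(s')\le R(s)$. Hence $R$
  is USC and $\Gamma R=R$, so that $\psi_\beta\le R$ for all $\beta$. Note
  also that $\Gamma$ is monotone and convex.
\end{remark}

\begin{theorem}
  \label{t:trees}
  For every countable ordinal $\alpha\ge1$ there is a normalized weighted
  tree of order $\alpha$.
\end{theorem}
\begin{proof}
  We adapt the product and disjoint union constructions of \cite{BM} to
  trees. Write $\|T\|_\beta=\sup(\psi_\beta+e)$. Let $T_0$ be a root with
  infinitely many leaves and $R=0$. For $n\ge1$ let $T_n$ be the tree of
  sequences of integers of length at most $n$, with $R(s)=1-|s|/n$. In $T_n$
  we have $\psi_k=\min\{k/n,R\}$, so $T_n$ has order $n$ and
  $\|T_n\|_k\le(k+1)/n$.

  Call a countable limit ordinal $\xi$ \emph{slow} if for all $\beta<\xi$ and
  $\eps>0$ there is a weighted tree $S$ of height $1$ and order at most $\xi$
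  with $\|S\|_\beta\le\eps$. Thus $\omega$ is slow.

  \begin{lemma}
    \label{l:graft}
    Let $\xi$ be slow, and let $T$ be a weighted tree with more than one node
    and with $\psi_\xi\le1$. One can attach trees of height $1$ to the leaves
    of $T$ and put $R^+=R+1$ on $T$ in such a way that the resulting tree
    $T^+$ satisfies the following.
    \begin{enumerate}
      \item[(a)] If $\beta<\xi$ then $\psi^+_\beta\le\psi_\beta$ at the nodes
      of $T$ that are not leaves of $T$.
      \item[(b)] For every $\gamma$, the function $\psi^+_{\xi+\gamma}$
      equals $1+\psi_\gamma$ on $T$ and $R^+$ off $T$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    Enumerate the leaves as $s_1,s_2,\dots$ and let $\beta_j$ increase to
    $\xi$. Identify $s_j$ with the root of a tree $S_j$ of height $1$ and
    order at most $\xi$ with $\|S_j\|_{\beta_j}\le1/j$. Since $S_j$ is clopen
    in $T^+$, the functions $\psi_\beta^+$ restrict to those of $S_j$. So for
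    $\beta\le\beta_j$ we have $\psi_\beta^+\le1/j$ and
    $\psi^+_\beta+e^+\le e(s_j)+1/j$ on $S_j$. The map $T^+\to T$ collapsing
    each $S_j$ to $s_j$ is continuous, and a sequence converging to a
    non-leaf of $T$ has only finitely many terms in each $S_j$. Now (a)
    follows by induction on $\beta$.

    In particular $\psi_\xi^+\le1$. This USC function is $1$ at every $s_j$,
    hence on all of $T$, which gives (b) for $\gamma=0$. Off $T$ we have
    $R^++e^+\le1$, so the new nodes have no further influence on the values
    on $T$, and (b) follows by induction on $\gamma$.
  \end{proof}

  Suppose that $\xi$ is slow. Let $T^{(0)}=T_0$ and $T^{(n+1)}=(T^{(n)})^+$;
  by (b) the lemma applies at each step. The tree $T^{(n)}$ has height $n$,
  order at most $\xi\cdot n$ and weights at most $1$. Moreover
  $\|T^{(n+1)}\|_{\xi+\gamma}=1+\|T^{(n)}\|_\gamma$, whence
  $\|T^{(n)}\|_{\xi\cdot k}\le k+1$ for $k\le n$. Dividing $R$ by $n$, we see
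  that $\xi\cdot\omega$ is slow. The supremum of an increasing sequence of
  slow ordinals is clearly slow. Therefore $\omega^\gamma$ is slow for every
  countable $\gamma\ge1$.

  We show next, by induction, that every countable $\alpha$ is the order of a
  tree of height at most $1$ with more than one node. For finite $\alpha$
  take $T_\alpha$. Otherwise write $\alpha=\xi+\alpha'$, where $\xi$ is the
  largest power of $\omega$ not exceeding $\alpha$, so that $\alpha'<\alpha$.
  Apply the lemma to the tree already found for $\alpha'$. The result has
  order $\alpha$, by (b) if $\alpha'>0$ and by (a) and (b) if $\alpha'=0$.
  Then rescale $R$.

  Finally let $\alpha=1+\alpha'$, and take a tree $T$ of order $\alpha'$ and
  height at most $1$. Add $1$ to $R$ and attach infinitely many new leaves to
  each leaf. All weights are at most $1$, and the new leaves are dense and
  have weight $1$. So the new functions satisfy $\psi^{\rm new}_1=1$ on $T$,
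  and then $\psi^{\rm new}_{1+\gamma}=1+\psi_\gamma$ on $T$ by induction.
  The new tree is normalized and has order $\alpha$.
\end{proof}

\section{Computing the order of accumulation from a tree}

The next definition collects the properties that our smooth maps will have.
In it $T$ is a normalized weighted tree, $c\in\{0,1\}$, $0<\theta\le1$, and
\[
  \bar\psi_\beta=\theta\psi_\beta+(1-\theta)R.
\]

\begin{definition}
  \label{d:realize}
  The system $(X,f)$ \emph{realizes} $T$ with parameters $c,\theta$ if there
  are a fixed point $p$ and measures $\mu_s\in\M$ $(s\in T)$ of mass at least
  $1$, which are multiples of pairwise distinct ergodic probability measures
  other than $\delta_p$, such that the following hold.
  \begin{enumerate}
    \item[(i)] The map $s\mapsto\omega_s=\mu_s+cR(s)\delta_p$ is continuous.
    \item[(ii)] For all $k$ and $\eps>0$, we have $|\tau_k(\mu_s)-e(s)|<\eps$
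    for all but finitely many $s$.
    \item[(iii)] Let $\zeta\ge0$ be continuous on $X$, and suppose that
    either $\mu_s(\zeta)\ge\bar\psi_1(s)$ for all $s$, or $c=1$ and
    $\zeta(p)\ge1$. Then $u_1(\nu)\le\nu(\zeta)$ for all $\nu\in\M$.
  \end{enumerate}
\end{definition}

In this situation every $\nu\in\M$ can be written as
\begin{equation}
  \label{e:decomposition}
  \nu=\nu(\{p\})\delta_p+\sum_s b^\nu(s)\mu_s+\nu',
\end{equation}
where $\nu'\in\M$ is singular to $\delta_p$ and to every $\mu_s$. We regard
$b^\nu$ as a finite measure on $T$. For a USC function $\psi\ge0$ on $T$ put
\[
  U_\psi(\nu)=b^\nu(\psi),\qquad
  V_\psi(\nu)=
  \begin{cases}
    U_\psi(\nu)&\text{if }c=0,\\
    \min\{U_\psi(\nu),\nu(\{p\})\}&\text{if }c=1.
  \end{cases}
\]

\begin{theorem}
  \label{t:criterion}
  If $(X,f)$ realizes a normalized tree of order $\alpha\ge1$, then
  $\alpha_0(f)=\alpha$ and $u_\alpha=V_R$.
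\end{theorem}
\begin{remark}
  This plays the role of the Embedding Lemma of \cite{BM} (see also
  \cite{McG}). That lemma assumes that $\tau_k\to0$ uniformly on the
  remaining ergodic measures. We only have the weaker condition (iii), since
  an orbit of our maps can visit many different oscillations.
\end{remark}
\begin{proof}[Proof of Theorem \ref{t:criterion}]
  Let $\nu_i\to\nu$, decompose $\nu_i$ as in \eqref{e:decomposition}, and
  write $b_i=b^{\nu_i}$. After passing to a subsequence,
  \[
    \nu_i(\{p\})\to a,\qquad b_i\to b,\qquad \nu_i'\to\nu'',\qquad
    b_i(R)\to b(R)-\Delta,
  \]
  where $\Delta\ge0$ because $R$ is USC. By (i) we have
  $\int\omega_s\,db_i(s)\to\int\omega_s\,db(s)$, so
  $\nu=(a+c\Delta)\delta_p+\sum_sb(s)\mu_s+\nu''$. Consequently
  \begin{equation}
    \label{e:limit}
    U_\psi(\nu)=b(\psi)+U_\psi(\nu''),\qquad
    \nu(\{p\})=a+c\Delta+\nu''(\{p\}).
  \end{equation}
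  As $\limsup b_i(\psi)\le b(\psi)$, this shows that $U_\psi$ and $V_\psi$
  are USC.

  \begin{claim}
    \label{c:first}
    $u_1\le V_{\bar\psi_1}$.
  \end{claim}
  \begin{proof}
    If $c=1$, then $u_1(\nu)\le\nu(\{p\})$ by (iii) applied to functions
    concentrated near $p$. Let $C$ be the closed convex hull of the measures
    $\mu_s/\bar\psi_1(s)$, where $s$ is not a leaf. This set is compact, and
    the affine USC function $U_{\bar\psi_1}$ is at least $1$ on it. So if
    $t>U_{\bar\psi_1}(\nu)$, then $tC$ is disjoint from the closed convex set
    of signed measures $\rho\le\nu$. By the Hahn--Banach theorem there is a
    continuous $\zeta$ with
    \[
      \sup_{\rho\le\nu}\rho(\zeta)<t\min_{\rho\in C}\rho(\zeta).
    \]
    The left side is finite only if $\zeta\ge0$. Hence the minimum is
    positive, and we may assume that it is $1$. Then (iii) gives
    $u_1(\nu)\le\nu(\zeta)<t$.
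  \end{proof}

  \begin{claim}
    \label{c:upper}
    $u_\beta\le V_{\bar\psi_\beta}$ for every $\beta\ge1$.
  \end{claim}
  \begin{proof}
    We use induction. The limit step follows from the upper semi-continuity
    of $V_{\bar\psi_\beta}$. For the successor step take $\nu_i\to\nu$ as
    above and $k_i\to\infty$. Then
    $\tau_{k_i}(\nu_i)=r_i+\tau_{k_i}(\nu_i')$, where
    $r_i=\sum_sb_i(s)\tau_{k_i}(\mu_s)$. By \eqref{e:sequences} and
    Claim~\ref{c:first},
    \[
      \limsup_i\tau_{k_i}(\nu_i')\le V_{\bar\psi_1}(\nu'').
    \]
    Given $\eps>0$ and a finite $F\subseteq T$, property (ii) and
    $\tau_k\downarrow0$ show that for large $k$ we have
    $\tau_k(\mu_s)\le e(s)1_{T\setminus F}(s)+\eps$ for all $s$. Therefore
    \[
      \limsup_i\,(b_i(\psi)+r_i)\le b(\Gamma\psi)
    \]
    for every USC $\psi\ge0$. Take first $\psi=\bar\psi_\beta$. Convexity
    gives $\Gamma\bar\psi_\beta\le\bar\psi_{\beta+1}$, so by \eqref{e:limit}
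    \[
      \limsup_i\,(u_\beta+\tau_{k_i})(\nu_i)
      \le b(\bar\psi_{\beta+1})+U_{\bar\psi_1}(\nu'')
      \le U_{\bar\psi_{\beta+1}}(\nu).
    \]
    Taking $\psi=R$ we get $\limsup r_i\le\Delta$. If $c=1$, it follows that
    \[
      \limsup_i\,(u_\beta+\tau_{k_i})(\nu_i)
      \le a+\Delta+\nu''(\{p\})=\nu(\{p\}).
    \]
    Now \eqref{e:sequences} completes the induction.
  \end{proof}

  On the other hand, (i), (ii) and induction on $\beta$ give
  $u_\beta(\omega_s)\ge\psi_\beta(s)$. In particular
  $u_\alpha(\omega_s)\ge R(s)$. For $\nu\in\M$ choose $t\in[0,1]$ with
  $V_R(\nu)=tU_R(\nu)$. Then $\nu\ge t\sum_sb^\nu(s)\omega_s$, and
  superadditivity, applied to finite partial sums, yields
  $u_\alpha(\nu)\ge V_R(\nu)$. Since $\bar\psi_{\alpha+1}=R$,
  Claim~\ref{c:upper} shows that $u_\alpha=u_{\alpha+1}=V_R$.

  If $1\le\beta<\alpha$, choose $s$ with $\psi_\beta(s)<R(s)$. As $\theta>0$,
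  \[
    u_\beta(\omega_s)\le\bar\psi_\beta(s)<R(s)\le u_\alpha(\omega_s).
  \]
  Also $u_0=0\ne V_R$. Hence $\alpha_0(f)=\alpha$.
\end{proof}

\section{The smooth map associated with a tree}

Fix integers $d,r\ge1$ and a normalized weighted tree $T$ of positive order.
Put $B=1000$. Let $c=0$ if $d=1$ and $c=1$ if $d\ge2$.

We write all formulas in the plane, with coordinates $(x,y)$, and use two
conventions. If $d=1$, set $y=0$ and delete the second coordinate. If $d>2$,
the map $G$ and the affine maps $A_a$ below divide the remaining coordinates
by $2$, and the sets $D_a$ lie in the plane where these coordinates vanish.
The origin is denoted by $p$.

\subsection{The unperturbed map}

Let $I_0=[-4/B,4/B]$, $I_1=[1-2/B,1+2/B]$ and $Q=[-5,5]^d$. Choose smooth
functions $g_1,g_2:\R\to(-5,5)$ such that
\begin{itemize}
  \item $g_1(x)=Bx$ on $I_0$, $g_1(x)=0$ for $|x-1|\le1/B$, and $|g_1|\ge4$
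  off $I_0\cup I_1$;
  \item $g_2=0$ on $I_0$, $g_2'>0$ off $I_0$, and $g_2(x)=x$ on $I_1$.
\end{itemize}
Then $g=(g_1,g_2)$ is an injective immersion. A partition of unity gives a
smooth $N:\R\to\R^2$ with $\det(g',N)>0$ that equals $(0,1)$ on $I_0$ and
$(-20,0)$ on $I_1$. Let $\kappa=B^{-P}$, where $P\ge r+2$ is an integer, and
put
\[
  G(x,y)=g(x)+\kappa yN(x).
\]
Thus $G(x,y)=(Bx,\kappa y)$ for $x\in I_0$, and
$G(x,y)=(g_1(x)-20\kappa y,\,x)$ for $x\in I_1$.

Fix $P$ so large that $G(Q)\subseteq Q$, that the points of $Q$ with
$x\notin I_0\cup I_1$ are sent into $\{|x|>3\}$, and, if $d\ge2$, that $G$ is
an orientation preserving embedding of a closed ball containing $Q$. We keep
$G$ on $Q$ and extend it to a smooth map of $\R^d$ that maps some ball onto
itself and is the identity outside that ball. For $d\ge2$ we take the
extension to be a diffeomorphism, as we may by the disc theorem
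\cite[Chapter~8, Theorem~3.1]{H}.

Let $\varphi$ be a $C^r$ function supported in $[1-1/B,1+1/B]$ with
$|\varphi|<20\kappa$. If $d=1$, put $G_\varphi=G+\varphi$. If $d\ge2$, fix a
smooth function $\chi$ of the coordinates other than $x$, compactly supported
in $(-5,5)^{d-1}$, with $|\partial_y\chi|\le1$ and with $\chi=1$ on the
segment $[0,2]$ of the $y$-axis. Let $G_\varphi=G\circ\Psi$, where $\Psi$
replaces $y$ by $y-\chi\varphi(x)/(20\kappa)$ and fixes the other
coordinates. Then $\Psi$ is a diffeomorphism supported in $Q$. In all
dimensions $G_\varphi$ is as smooth as $\varphi$, and
\[
  G_\varphi(x,y)=(g_1(x)+\varphi(x)-20\kappa y,\,x)
  \quad\text{on }I_1\times[0,2].
\]

\subsection{Oscillations and words}

Our map will be $f=G_\varphi$ with $\varphi=\sum_{m\ge1}\varphi_m$. Put
$x_m=1+B^{-m-1}$ and
\[
  W_m=\{x:|x-x_m|\le2B^{-m-2}\},\qquad W_m'=\{x:|x-x_m|\le B^{-m-2}\}.
\]
The intervals $W_m$ are disjoint, and $\varphi_m$ will be supported in $W_m$.
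It will be determined by an integer $n_m\ge m+5$, a number
$\sigma_m\in[0.9,1.1]$ and a word $w_m$, in the following way.

The \emph{letters of level $m$} are the $2^{n_m-m-3}$ numbers
\[
  a=x_m+\sum_{j=m+3}^{n_m-1}d_jB^{-j},\qquad d_j\in\{0,1\}.
\]
Such a letter is \emph{even} if its last digit $d_{n_m-1}$ is $0$. Let
$J_a=\{x:|x-a|\le5B^{-n_m}\}$ and $D_a=J_a\times[0,2]$. There is also the
letter $0$, of level $0$, with $D_0=I_0\times[0,2]$.

Fix a smooth function $S$ that equals $x$ for $|x|\le5$, equals $B-x$ for
$|x-B|\le5$, satisfies $5\le|S|\le6$ elsewhere, and equals $-6$ off
$(-10,B+10)$. Define $S_m$ by
\[
  S_m(x)+6=\sum_{a\text{ even of level }m}\big(S(B^{n_m}(x-a))+6\big).
\]
The terms have disjoint supports in $W_m'$. On $J_a$ we have
$S_m(x)=\pm B^{n_m}(x-a)$, with the plus sign if $a$ is even, and off these
intervals $5\le|S_m|\le6$.

On each $D_a$ the map $f$ will coincide with an affine map $A_a$; in
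particular $A_0(x,y)=(Bx,\kappa y)$. For a word $v=a_1\dots a_n$ let
$A_v=A_{a_n}\circ\dots\circ A_{a_1}$. A point $Z$ \emph{follows} $v$ if
$A_{a_1\dots a_{i-1}}(Z)\in D_{a_i}$ for all $i\le n$. Let $\ell_v$ be the
first coordinate of $A_v$, and $\Lambda_v$ the coefficient of $x$ in
$\ell_v$. A non-empty word $v$ is \emph{full} if $\Lambda_v>0$ and every
$(x,y)$ with $y\in[0,2]$ and $|\ell_v(x,y)|\le3$ follows $v$. For a full word
we write
\[
  \ell_v(x,y)=\Lambda_v(x-z_v-\eps_vy),
\]
where $\eps_v=0$ if $d=1$.

The word $w=w_m$ will be a full word in letters of level less than $m$, and
we set
\[
  \varphi_m(x)=\chi_m(x)\big(z_w+\eps_wx+\sigma_mS_m(x)/\Lambda_w\big).
\]
Here $\chi_m$ is a rescaled copy of a fixed bump function with values in
$[0,1]$, supported in $W_m$ and equal to $1$ on $W_m'$. This defines $A_a$
for the letters of level $m$, and later choices do not affect it. The formula
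is designed so that
\begin{equation}
  \label{e:key}
  \ell_{w_m}(f(x,y))=\sigma_mS_m(x)-20\kappa\Lambda_{w_m}y
  \quad\text{on }W_m'\times[0,2].
\end{equation}

\begin{lemma}
  \label{l:full}
  The word $0$ is full. If $v$ and $w$ are full, then so is $vw$, and the
  following hold.
  \begin{enumerate}
    \item[(a)] If $w$ begins with $0^k$, $k\ge1$, then
    $|z_w|,\,|\eps_w|,\,1/\Lambda_w\le4B^{-k}$ and
    \[
      |\log_B\Lambda_{vw}-\log_B\Lambda_v-\log_B\Lambda_w|\le B^{-k}.
    \]
    \item[(b)] If the $y$-coordinates of two points differ by at most
    $\delta$, and so do their values of $\ell_v$, then their images under
    $A_{v'}$ are within $5\delta$ of each other for every initial segment
    $v'$ of $v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first statement is clear. Fix $y\in[0,2]$. The horizontal segment at
  height $y$ on which $|\ell_v|\le3$ is mapped by $A_v$ onto a segment that
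  crosses $[-3,3]\times[0,2]$ from left to right. The slope $t$ of the image
  satisfies $|t|\le1/3$. Since points following $w$ have $|x|\le2$, the
  function $\ell_w$ is less than $-3$ on the left side of this rectangle and
  greater than $3$ on its right side. Hence $\Lambda_{vw}>0$, and at height
  $y$ the inequality $|\ell_{vw}|\le3$ holds only within the original
  segment. So $vw$ is full. Moreover
  $\Lambda_{vw}=\Lambda_v\Lambda_w(1-t\eps_w)$.

  If $w$ begins with $0^k$, the parallelogram $|\ell_w|\le3$, $0\le y\le2$
  lies in $\{|x|\le4B^{-k}\}$, and (a) follows. For (b), view $A_{v'}$ as an
  affine function of $(y,\ell_v)$. It maps $[0,2]\times[-3,3]$ into a set of
  diameter less than $7$, so its two partial derivatives have norms at most
  $7/2$ and $7/6$.
\end{proof}

Note that $\Lambda_{0v}=\Lambda_{v0}=B\Lambda_v$ exactly, and that $\Lambda$
is multiplicative if $d=1$.

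\subsection{The choice of the parameters}

Identify $T$ with $\{1,2,\dots\}$ so that parents precede their children. The
root is $1$, and we put $1^-=0$. Let
\[
  \theta=\frac{1+c}P,\qquad K_m=1+c+(P-1-c)R(m).
\]
As $T$ is normalized, $K_s=P\bar\psi_1(s)\ge P$ if $s$ is not a leaf. Put
$t_1=1$ and $t_m=Pe(m)/K_{m^-}\in[0,1]$ for $m\ge2$.

Along with the parameters of level $m$ we define a finite set of full words,
the \emph{periods of level $m$}. They will have a common length $L_m$, and
their affine maps will have a common linear part. There will also be an
integer $E_m\ge1$ such that
\begin{equation}
  \label{e:tuned}
  |\log_B\Lambda_v-jE_m|\le\eta_m
  \quad\text{if $v$ consists of $j$ periods of level $m$,}
\end{equation}
where $\eta_m=B^{-n_m}$. The only period of level $0$ is the word $0$, and
$E_0=1$, $\eta_0=0$. The linear part of every $A_a$ will have norm at most
$B$, so that \eqref{e:tuned} gives $E_m\le L_m$.

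These data determine a measure. By \eqref{e:tuned} the linear part of a
period has an eigenvalue of modulus greater than $1$. In the plane its
determinant is less than $1$, so it is hyperbolic. Hence two orbit segments
that follow the same string of periods are exponentially close away from
their ends. By fullness and compactness, each two-sided sequence of periods
is followed by an orbit $(Z_i)_{i\in\Z}$, with a period starting at time $0$.
This orbit is unique and depends continuously on the sequence. Choose the
periods independently and uniformly, and let $\pi_m$ be the expectation of
$\sum_{0\le i<L_m}\delta_{Z_i}$. It is an ergodic measure of mass $L_m$, and
$\pi_0=\delta_p$. Fix a one-sided \emph{normal sequence} of periods of level
$m$, that is, one that is generic for the uniform Bernoulli measure. Then
\begin{equation}
  \label{e:normal}
  \frac1j\sum_{0\le i<jL_m}\delta_{f^iZ}\to\pi_m\quad(j\to\infty),
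\end{equation}
uniformly in the points $Z$ that follow its first $j$ terms. For $m\ge1$ put
\[
  \mu_m=\frac{K_m}{E_m}\,\pi_m.
\]

Suppose now that the levels below $m$ have been constructed, and let $s=m^-$.
Let $q$ be a large integer. Put $q'=\lceil q/t_m\rceil$ if $t_m>0$, and
$q'=q^2$ if $t_m=0$. Let $w_m$ be $0^{P+m^2}$ followed by the first $q$ terms
of the normal sequence of level $s$, and let $w_m'$ consist of the next
$q'-q$ terms. Define
\[
  F_m=P+m^2+qE_s,\qquad n_m=\lfloor F_m/P\rfloor,\qquad
  E_m=(1+c)n_m+(q'-q)E_s.
\]
Then $|w_m|\ge F_m\ge n_m$ and
\begin{equation}
  \label{e:Lambda}
  0.99\le B^{-F_m}\Lambda_{w_m}\le1.01.
\end{equation}
It follows that the linear parts of the new maps $A_a$ have norm at most $2$.
The \emph{heads} and the \emph{periods} of level $m$ are, respectively, the
words
\[
  0^{cn_m}a\,w_m\qquad\text{and}\qquad0^{cn_m}a\,w_mw_m',
\]
where $a$ is an even letter of level $m$. For a head $v$, \eqref{e:key} gives
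\[
  \ell_v(x,y)=\sigma_mB^{n_m}(B^{cn_m}x-a)
  -20\kappa^{n_m+1}\Lambda_{w_m}y.
\]
For $y\in[0,2]$ the last term is at most $41/B$. So $|\ell_v|\le3$ implies
$B^{cn_m}x\in J_a$. The point then follows $0^{cn_m}a$, and afterwards it
follows $w_m$, which is full. Thus heads and periods are full.

\begin{lemma}
  \label{l:tuning}
  One can choose $\sigma_m$ so that \eqref{e:tuned} holds and
  $|\log_B\sigma_m|\le\eta_m+2\eta_s$.
\end{lemma}
\begin{proof}
  Let $b_j=\log_B\Lambda_v$, where $v$ consists of $j$ periods of level $m$.
  By Lemma~\ref{l:full} and the note after it,
  $|b_{i+j}-b_i-b_j|\le\eta_m$. Hence $\lambda=\lim b_j/j$ exists and
  $|b_j-j\lambda|\le\eta_m$. Being a uniform limit, $\lambda$ is a continuous
  function of $\sigma_m\in[0.9,1.1]$. A head has
  $\Lambda=\sigma_mB^{(1+c)n_m}$. By the same lemma and \eqref{e:tuned} for
  $s$, appending $w_m'$ adds $(q'-q)E_s$ to $\log_B\Lambda$, with error at
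  most $2\eta_s$. Therefore
  \[
    |\lambda-\log_B\sigma_m-E_m|\le\eta_m+2\eta_s<1/100.
  \]
  The intermediate value theorem gives $\sigma_m$ with $\lambda=E_m$.
\end{proof}

It remains to choose $q$. A letter of level $m$ occurs exactly once in each
period, so the future periods can be read off from the orbit. Hence
$h(\pi_m)=n_m-m-4$, the logarithm of the number of periods. As $q\to\infty$
we have $n_m/q\to E_s/P$ and $q/q'\to t_m$. If $m\ge2$, then
$K_m=K_s-(P-1-c)e(m)$, and we obtain
\[
  \frac{n_m}{q'}\to\frac{E_s}{K_s}e(m),\qquad
  \frac{E_m}{q'}\to\frac{E_s}{K_s}K_m,\qquad
  \frac{\pi_m}{q'}\to\pi_s+c\,\frac{E_s}{K_s}e(m)\delta_p.
\]
The last limit follows from \eqref{e:normal} and the fact that the empirical
measures of orbit segments following $0^n$ tend uniformly to $\delta_p$. We
can therefore fix $q$ so large that $n_m\ge m+5$ and, if $m\ge2$, so that
$n_m\ge m^2n_{m-1}$,
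\begin{equation}
  \label{e:close}
  \|\mu_m-\mu_s-ce(m)\delta_p\|\le2^{-m},\qquad|h(\mu_m)-e(m)|\le2^{-m},
\end{equation}
and
\begin{equation}
  \label{e:shadow}
  \bigg\|\frac1{n_m}\sum_{0\le i<|w_m|}\delta_{f^iZ}
  -\frac{\mu_s}{\bar\psi_1(s)}\bigg\|\le2^{-m}
  \quad\text{whenever $Z$ follows $w_m$.}
\end{equation}
For \eqref{e:shadow} we used that $P\pi_s/E_s=\mu_s/\bar\psi_1(s)$. This
completes the recursion.

\begin{lemma}
  \label{l:smooth}
  The map $f$ is $C^r$. For every $j$ there is a $C^\infty$ map $f_j$ that
  differs from $f$ only at points of $Q$ with $x\in\bigcup_{m>j}W_m'$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{l:full}(a), $|\varphi_m|\le35B^{-P-m^2}<20\kappa$. Write
  $\varphi_m=\varphi_m^\flat+\sigma_m(S_m+6)/\Lambda_{w_m}$. The same lemma
  gives $\|\varphi^\flat_m\|_{C^l}\le C_lB^{l(m+2)-m^2}$, which is summable
  in $m$ for every $l$. The second term is supported in $W_m'$, and by
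  \eqref{e:Lambda} its $C^r$ norm is at most $C_rB^{(r-P)n_m}$, which is also
  summable. So $\varphi$ is $C^r$. To obtain $f_j$, replace $\varphi_m$ by
  $\varphi_m^\flat$ for all $m>j$.
\end{proof}

\section{The orders of accumulation of $C^r$ maps}

We can now prove the main result.

\begin{theorem}
  \label{t:main}
  Let $M$ be a compact smooth manifold of dimension $d\ge1$, possibly with
  boundary, let $1\le r<\infty$, and let $\alpha$ be a countable ordinal.
  There is a $C^r$ surjection $f:M\to M$, equal to the identity outside a
  ball, with $\alpha_0(f)=\alpha$. If $d\ge2$, then $f$ can be chosen to be a
  $C^r$ diffeomorphism.
\end{theorem}
\begin{remark}
  Neither restriction can be dropped. The order is $0$ for $C^\infty$ maps,
  and also for homeomorphisms of one-dimensional manifolds, which have zero
  entropy.
\end{remark}
\begin{remark}
  For $\alpha\ge1$ the proof gives $\hsex=h+V_R$. If $d\ge2$, the function
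  $V_R$ vanishes at $\delta_p$ and at $\mu_1$ but not at their sum, so
  $\hsex$ is not affine.
\end{remark}
\begin{proof}[Proof of Theorem \ref{t:main}]
  For $\alpha=0$ take the identity. Otherwise we may assume that $r$ is an
  integer. Let $T$ be the tree given by Theorem~\ref{t:trees} and $f$ the map
  of the previous section. Embed in the interior of $M$ a closed ball
  $D\subseteq\R^d$ that $f$ maps onto itself and whose interior contains the
  support of $f$. Extend $f$ by the identity, and give $M$ a compatible
  metric that is Euclidean on $D$. By Theorem~\ref{t:criterion} it suffices
  to show that $(M,f)$ realizes $T$.

  We begin by describing the set $\Omega$ of recurrent points of $Q$ with
  $x\in I_0\cup I_1$. Once an orbit in $Q$ has $x\notin I_0\cup I_1$, it has
  $|x|>3$ at all later times. Hence $f(\Omega)\subseteq\Omega$. If $d\ge2$,
  then also $f^{-1}(\Omega)\subseteq\Omega$, since the preimage of a
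  recurrent point is recurrent and lies in the closure of its forward orbit.
  In that case the coordinates other than $x$ and $y$ vanish on $\Omega$, and
  \begin{equation}
    \label{e:height}
    y\in\kappa^jI_1,
  \end{equation}
  where $j$ is the number of immediately preceding iterates with $x\in I_0$
  (and $y=0$ if $j=\infty$). In particular $y\in[0,2]$ on $\Omega$.

  If a point of $\Omega$ had $x\in I_1$ and $g_1(x)+\varphi(x)=0$, all its
  later iterates would have $x\le0$, contrary to recurrence. So on $\Omega$,
  \begin{equation}
    \label{e:position}
    x\in I_0,\quad\text{or}\quad 1/B\le|x-1|\le2/B,\quad\text{or}\quad
    x\in\bigcup_mW_m.
  \end{equation}

  \begin{lemma}
    \label{l:forced}
    If $Z=(x,y)\in\Omega$ and $x\in W_m'$, then $Z$ follows $aw_m$ for some
    letter $a$ of level $m$. If $c=1$, then moreover $f^{-n_m}Z$ follows
    $0^{n_m}$.
  \end{lemma}
  \begin{proof}
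    Assume the lemma for the levels below $m$, and let $w=w_m$. We write
    $B^\Z[t,t']$ for $\bigcup_{i\in\Z}[B^it,B^it']$.

    Cut $w$ into \emph{pieces} as follows. Each initial zero is a piece, and
    so is a period of level $0$. A period of level $s\ge1$ is cut into the
    single zeros of $0^{cn_s}$, the word $aw_s$, and, recursively, the pieces
    of the periods that form $w_s'$.

    \begin{claim}
      \label{c:pieces}
      If $v$ is an initial segment of $w$ made of whole pieces, then
      $\Lambda_v\in B^\Z[1/1.1,\,1.1]$.
    \end{claim}
    \begin{proof}
      Apart from zeros at its two ends, $v$ is built by appending, for
      $s=m^-,(m^-)^-,\dots$ in turn, a string of periods of level $s\ge1$ and
      then a head of level $s$, where either may be absent. By
      Lemma~\ref{l:full}(a) and \eqref{e:tuned}, the string changes
      $\log_B\Lambda$ by an integer, with error at most $2\eta_s$. By
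      Lemma~\ref{l:tuning} the head does so with error at most
      $2\eta_s+2\eta_{s^-}$. The total error is at most
      $6\sum_s\eta_s<1/100$, and $B^{1/100}<1.1$.
    \end{proof}

    \begin{claim}
      \label{c:gaps}
      If $Y\in\Omega$, then $|\ell_w(Y)|\le2$ or
      $|\ell_w(Y)|\in B^\Z[1/2,\,3]$.
    \end{claim}
    \begin{proof}
      If $Y$ follows $w$, then $\ell_w(Y)$ is the first coordinate of a point
      of $\Omega$, and the first alternative holds. Otherwise let $v$ be the
      longest initial segment of $w$ that is made of whole pieces and is
      followed by $Y$, and let $a$ be the next letter. By the induction
      hypothesis $f^{|v|}Y\notin D_a$.

      Let $Y^*$ be the point at the same height as $Y$ with $\ell_w(Y^*)=0$.
      It follows $w$, so $f^{|v|}Y^*\in D_a$. The first coordinates $x'$ and
      $x^*$ of $f^{|v|}Y$ and $f^{|v|}Y^*$ satisfy
      \[
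        |x'-x^*|=\Lambda_v|\ell_w(Y)|/\Lambda_w.
      \]
      By Claim~\ref{c:pieces} it is enough to check that
      $|x'-x^*|\in B^\Z[0.9,\,2.1]$.

      If $a=0$, then $x^*\in I_0$ and $x'\in I_1$, and this is clear. If $a$
      has level $s\ge1$, then $|x^*-x_s|\le2B^{-s-3}$. By \eqref{e:position}
      and the induction hypothesis we are in one of the following cases,
      where the distance is given up to a relative error of $2\%$:
      \[
        \begin{array}{l|l}
          \text{position of }x' & |x'-x^*|\\ \hline
          x'\in I_0 & 1\\
          1/B\le|x'-1|\le2/B & \text{between }B^{-1}\text{ and }2B^{-1}\\
          x'\in W_i,\ i\ne s & B^{-\min\{i,s\}-1}\\
          x'\in W_s\setminus W_s' &
            \text{between }B^{-s-2}\text{ and }2B^{-s-2}\\
          x'\in J_{a'},\ a'\ne a\text{ of level }s & B^{-j}
        \end{array}
      \]
      In the last line $j$ is the first place where the digits of $a$ and
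      $a'$ differ. This proves the claim.
    \end{proof}

    Apply Claim~\ref{c:gaps} to $Y=f(Z)$, and recall from \eqref{e:key} that
    \[
      \ell_w(Y)=\sigma_mS_m(x)-20\kappa\Lambda_wy,
      \qquad|\sigma_mS_m(x)|\le6.6.
    \]
    Suppose that $c=1$. By \eqref{e:Lambda} and \eqref{e:height}, either
    $y=0$ or $20\kappa\Lambda_wy\in[19B^i,21B^i]$, where $i=F_m-P(j+1)$. If
    $j<n_m$, then $i\ge0$ and $|\ell_w(Y)|\in[12B^i,28B^i]$, which
    contradicts the claim. So $j\ge n_m$, which is the second assertion of
    the lemma.

    For both values of $c$ we now have $0\le20\kappa\Lambda_wy\le0.03$. Thus
    $|\ell_w(Y)|<7$, and the claim improves this to $|\ell_w(Y)|\le3$. Since
    $w$ is full, $Y$ follows $w$. Moreover $|S_m(x)|\le3.03/0.9<5$, so $x$
    lies in some $J_a$ of level $m$.
  \end{proof}

  We now verify Definition~\ref{d:realize}. The measure $\mu_m$ has mass
  $K_mL_m/E_m\ge1$. It charges the sets $D_a$ of level $m$ and none of higher
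  level, so the corresponding ergodic probability measures are distinct and
  differ from $\delta_p$. By \eqref{e:close},
  $\|\omega_m-\omega_{m^-}\|\le2^{-m}$ for $m\ge2$. Hence
  $\|\omega_{s'}-\omega_s\|\le2^{1-m}$ if $s'$ lies in the subtree at a child
  $m$ of $s$. This proves (i).

  For (ii), take two orbits that follow two-sided sequences of periods of
  level $m$, with the periods starting at the same times. Between consecutive
  letters of level $m$ both follow the full word $v=w_mw_m'0^{cn_m}$. Their
  initial heights and their values of $\ell_v$ are first coordinates of
  points over $W_m'$. By Lemma~\ref{l:full}(b), the orbits stay within
  $10B^{-m-2}$ of each other at all times. So for fixed $k$ and large $m$, a
  set of full $\mu_m$-measure is covered by $L_m$ Bowen $(n,1/k)$-balls for
  every $n$. Then $h_k(\mu_m)=0$, and (ii) follows from \eqref{e:close}.

  Condition (iii) is a consequence of the next claim: integrate over the
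  ergodic decomposition, take the USC envelope, and let $\eps\to0$.

  \begin{claim}
    Let $\zeta$ be as in \textup{(iii)} and let $0<\eps<1$. There is $k$ such
    that every ergodic probability measure $\nu$ satisfies
    \[
      \tau_k(\nu)\le\frac{\nu(\zeta)+\eps}{1-\eps}+\log(1+\eps)+\eps.
    \]
  \end{claim}
  \begin{proof}
    A \emph{visit of level $m$} is a time at which an orbit lies in some
    $D_a$ of level $m\ge1$. To each such visit of a recurrent orbit we attach
    an interval of times. It consists of the next $|w_m|$ times if $\zeta$
    satisfies the first alternative in (iii), and of the preceding $n_m$
    times otherwise. By Lemma~\ref{l:forced}, the orbit follows $w_m$,
    respectively $0^{n_m}$, during this interval. Using \eqref{e:shadow} in
    the first case and $\zeta(p)\ge1$ in the second, we find $j\ge1$ such
    that for all $m>j$ the sum of $\zeta$ over the interval is at least
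    $(1-\eps)n_m$. We also require that $\sum_{m>j}2^{-m-3}\le\eps$.

    Apply Lemma~\ref{l:Yomdin}, with $\eta=\eps$, to the family $\mathcal G$
    consisting of $f_j$ and all the maps $A_a$. Choose $k$ so that $2/k$ is
    less than the scale given by that lemma.

    Let $\nu$ be ergodic. We may assume that $\nu(D)=1$, since otherwise
    $\nu$ is a point mass. For a recurrent point $Z\in D$ and a given $n$,
    define the \emph{code} of $Z$ as follows. Scan the times $0,\dots,n-1$.
    On reaching a visit of some level $m>j$, record the time and the letter
    $a$, skip the next $|w_m|$ times, and continue.

    For every $i<n$ the code determines a member of $\mathcal G$ that agrees
    with $f$ at $f^iZ$. Indeed, by Lemmas \ref{l:smooth} and~\ref{l:forced}
    we may use the affine maps of the letters of $aw_m$ at the recorded and
    skipped times, and $f_j$ at all other times.

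    The \emph{cost} of a code is the sum of $n_m$ over its entries. There are
    $2^{n_m-m-3}$ letters of level $m$, so the sum of $2^{-\text{cost}}$ over
    all codes is at most
    \[
      \Big(1+\sum_{m>j}2^{-m-3}\Big)^n\le(1+\eps)^n.
    \]
    Hence at most $2^t(1+\eps)^n$ codes have cost at most $t$.

    Now let $n=ln_l$ with $l$ large. Two visits of level $m$ of a recurrent
    orbit are more than $|w_m|\ge n_m$ steps apart. So the $\nu$-probability
    of a visit of level greater than $l$ before time $n$ is at most
    $n\sum_{m>l}1/n_m\le2/l$. By the ergodic theorem there is therefore a set
    $A\subseteq D$ of measure greater than $3/4$, consisting of recurrent
    points that have no such visit and satisfy
    $\sum_{0\le i<n}\zeta(f^iZ)\le n(\nu(\zeta)+\eps)$.

    The intervals attached to the entries of a code are disjoint, and they
    lie in $[0,n)$ except possibly for the first and the last one. So the
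    code of a point of $A$ costs at most $nt$, where
    \[
      t=\frac{\nu(\zeta)+\eps}{1-\eps}+\frac2l.
    \]
    Take $N_\nu(n,1/k,1/2)$ Bowen balls whose union has measure greater than
    $1/2$, intersect them with $A$, and divide them according to the code.
    Lemma~\ref{l:Yomdin} applies to each part. Thus for every $\delta>0$
    there is $C$, independent of $l$, with
    \[
      N_\nu(n,\delta,1/4)\le
      N_\nu(n,1/k,1/2)\cdot2^{nt}(1+\eps)^n\cdot C2^{\eps n}.
    \]
    Let $l\to\infty$ and then $\delta\to0$. The claim follows from
    \eqref{e:Katok}.
  \end{proof}

  Hence $(M,f)$ realizes $T$, and $\alpha_0(f)=\alpha$.
\end{proof}

\end{document}
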